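\documentclass[12pt,reqno,oneside]{amsproc}
\usepackage{amssymb,amsmath,amsthm,enumitem,geometry,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\setlist[enumerate]{label=(\alph*),itemsep=3pt,topsep=6pt}
\setlist[itemize]{label=$\triangleright$,itemsep=3pt,topsep=6pt}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Jsp}{\mathcal{J}_{\mathrm{sp}}}
\newcommand{\Jin}{\mathcal{J}_{\mathrm{in}}}
\newcommand{\Jtwo}{\mathcal{J}_{2}}
\newcommand{\tG}{\widetilde{G}}
\DeclareMathOperator{\Der}{Der}

\title{Lifting properties of span complete simplicial sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

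\begin{abstract}
Constantin, Fritz, Perrone and Shapiro proved that span complete and inner span complete simplicial sets have fillers for acyclic configurations inside a simplex. We replace this sufficient condition by exact criteria, and the simplex by a general target. For simplicial complexes $S\subseteq T$ on the same ordered vertex set, all span complete simplicial sets have fillers along $S\subseteq T$ if and only if one explicit extension problem is solvable, in a simplicial set built from a free group acting on a tree. This is decidable in polynomial space, and it includes the solvability of equations in free groups. For the relative lifting problem we treat all finite inclusions of simplicial sets, in the span, inner span and weak $2$-Segal cases. The inclusions with the lifting property are exactly the finite composites of pushouts of generators, with no retracts needed, and a greedy algorithm recognizes them. We also find the notion of acyclicity belonging to the weak $2$-Segal condition, and show that span completeness does not imply the weak $d$-Segal condition for any $d\ge3$.
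\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A compositional structure defined by filler conditions has many more fillers than its definition lists, and one would like to know exactly which. For Kan complexes the answer comes from homotopy theory and is not effective: a subcomplex of a simplex can be filled in every Kan complex precisely when it is contractible, which is an undecidable property.

Constantin, Fritz, Perrone and Shapiro~\cite{CFPS} introduced two much weaker conditions. In a \emph{span complete} simplicial set, any two simplices with a common face can be amalgamated to a single simplex. In an \emph{inner span complete} one, this is required only when the two simplices cover the spine of the amalgam. Metrics, joint probability distributions and database tables give examples of the first kind, and many bar constructions~\cite{bar} give examples of the second. Their main result on fillers~\cite[Theorems~5.9 and~5.14]{CFPS} is that a span complete simplicial set has fillers along $S\subseteq\Delta^n$ whenever $S$ is connected and acyclic in the sense of database theory, and that an inner span complete one does whenever $S$ is acyclic and contains the spine.

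This is a sufficient condition, and it concerns only inclusions into a simplex. For a general inclusion $A\subseteq B$ there are two questions. We call it \emph{fillable} if every map from $A$ to a complete simplicial set extends to $B$, and \emph{anodyne} if it lifts against every map satisfying the relative version of the completeness condition. Our aim is to characterize these two properties.

In Section~\ref{sec:targets} we determine the fillable inclusions $S\subseteq T$ for span completeness, where $T$ is any simplicial complex on the vertices of $S$. Theorem~\ref{thm:universal} says that it is enough to test one map $S\to W(S)$, where $W(S)$ consists of the orbits of tuples under an explicit action of a free group. Theorem~\ref{thm:decide} deduces that fillability is decidable in polynomial space, using the work of Diekert, Guti\'errez and Hagenah~\cite{DGH}. It also shows that some such input is unavoidable, since already for graphs $S$ the question is Makanin's problem of solving equations in free groups~\cite{makanin}. The closest earlier results are the converse local-to-global theorems of Vorob'ev~\cite{vorobev} and of Beeri, Fagin, Maier and Yannakakis~\cite{BFMY}, with their extensions to relations over monoids~\cite{AK}. Applied to the examples of~\cite{CFPS}, they already show that acyclicity is necessary when $T$ is a simplex. Unravelling a hypergraph into an acyclic one, as we do to build $W(S)$, is familiar from logic; see~\cite{otto}.

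Sections~\ref{sec:free} and~\ref{sec:retracts} treat anodyne inclusions. Here $A\subseteq B$ may be any inclusion of simplicial sets with finitely many new nondegenerate simplices, and the condition may be span completeness, inner span completeness or the weak $2$-Segal condition. By general principles, an anodyne inclusion is a retract of a composite of cell attachments. Theorem~\ref{thm:anodyne} says that it is itself such a composite, and that the cells can be found by deleting free edges of $B$ in any order. For horns the corresponding statement fails, as a vertex of the dunce hat shows. Deleting a free edge is one of Wegner's $2$-collapses~\cite{wegner}, and we use Tancer's argument~\cite{tancer} that these can be performed greedily. The main new step is the elimination of retracts. It rests on a notion of \emph{tame} inclusion, modelled on the tree projections of database theory~\cite{GS,GrS}.

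Section~\ref{sec:examples} collects consequences. When the target is the nerve of a poset, fillable and anodyne agree for inner spans, so that both are decidable in polynomial time. For a simplex, Theorem~\ref{thm:simplex} shows that the conditions of~\cite{CFPS} are sharp and supplies the $2$-Segal notion of acyclicity anticipated in~\cite[Example~5.17]{CFPS}. Example~\ref{ex:segal} gives a negative answer to the question raised there about Walde's cubes~\cite{walde}, and corrects a claim made there about cyclic polytopes. We do not settle whether fillability for \emph{inner} spans is decidable for every target. Example~\ref{ex:sun} shows that the obvious directed version of Theorem~\ref{thm:universal} is false.

\subsection*{Simplicial terminology}

For a simplex $x\in X_n$ and a monotone map $\theta:[k]\to[n]$, we write $x\theta$ for the resulting $k$-simplex, and $x|_W$ for the face on a subset $W\subseteq[n]$. Small sets are written as strings, so that $ij=\{i,j\}$. An \emph{edge} is a nondegenerate $1$-simplex. A \emph{configuration} on $[n]$ is a simplicial complex with vertex set $[n]$, viewed as a simplicial subset of $\Delta^n$.

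For $0\le i<j\le n$, the \emph{basic span} $\Sigma^n_{ij}\subseteq\Delta^n$ consists of the simplices which omit $i$ or omit $j$. We consider three classes of these inclusions:
\begin{itemize}
\item $\Jsp$ consists of those with $n\ge2$;
\item $\Jin$ consists of those with $j-i\ge2$;
\item $\Jtwo$ consists of those with $j-i\ge2$ and $(i,j)\ne(0,n)$.
\end{itemize}
The letter $\J$ always denotes one of the three. A simplicial set is \emph{$\J$-complete} if it has fillers along all members of $\J$. By~\cite[Theorem~4.4]{CFPS}, the first two classes give the span complete and the inner span complete simplicial sets. The third gives the weak form of the $2$-Segal condition of~\cite{DK} considered in~\cite[Example~5.17]{CFPS}.

\begin{defn}
An inclusion $A\subseteq B$ is \emph{$\J$-fillable} if every map from $A$ to a $\J$-complete simplicial set extends to $B$. It is \emph{$\J$-anodyne} if it has the left lifting property against every map which has the right lifting property against $\J$.
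\end{defn}

Anodyne inclusions are clearly fillable.

\subsection*{Acyclic complexes}

A finite simplicial complex $P$ is \emph{acyclic} if every clique of its $1$-skeleton is a face and the $1$-skeleton is chordal. Induced subcomplexes of acyclic complexes are acyclic. By chordality, two common neighbours of a pair of nonadjacent vertices are adjacent.

We use the standard fact that $P$ is acyclic if and only if it has a \emph{join tree}~\cite{BFMY}. This is a finite tree with a face $Q_t\in P$, called a \emph{bag}, at each node $t$, such that every face lies in a bag and the nodes whose bags contain a given vertex form a subtree. The intersections of adjacent bags are the \emph{separators}; they may be empty.

\section{Fillers for arbitrary targets}
\label{sec:targets}

In this section, fillable means $\Jsp$-fillable. Let $S\subseteq T$ be configurations on $[n]$. Mapping $S$ to the constant simplicial set of its components shows that the inclusion is not fillable if an edge of $T$ joins two components of $S$. If there is no such edge, then the question splits over the components. We therefore assume that $S$ is connected.

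\subsection*{Orbit simplicial sets}

\begin{defn}
For a group $\Gamma$ acting on a set $Y$, the \emph{orbit simplicial set} $O(\Gamma,Y)$ has as $k$-simplices the $\Gamma$-orbits in $Y^{k+1}$, with structure maps given by reindexing.
\end{defn}

Every orbit simplicial set is span complete. Indeed, a map from $\Sigma^k_{ij}$ is represented by two tuples, indexed by $[k]\setminus\{j\}$ and $[k]\setminus\{i\}$, whose common parts lie in the same orbit. After translating one of them, they combine to a tuple indexed by $[k]$.

We now associate a group action to $S$. Let $G$ be the graph whose nodes are the nonempty faces of $S$, two being adjacent when one properly contains the other. For a face $\sigma$, the full subgraph $G_\sigma$ on the faces containing $\sigma$ is connected. Let $\pi:\tG\to G$ be the universal cover. Then $\tG$ is a locally finite tree, and the deck group $F$ is a free group of finite rank which acts freely on its geometric realization.

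A \emph{point of colour $v\in[n]$} is a connected component of $\pi^{-1}(G_{\{v\}})$. Points are thus subtrees of $\tG$, and $F$ permutes the points of each colour transitively. A node $t$ lies in exactly one point of colour $v$ if $v\in\pi(t)$, and in none otherwise. Let $U$ be the set of all points, and put
\[
W(S):=O(F,U).
\]
Given a face $\sigma$, choose a node $t$ with $\sigma\subseteq\pi(t)$ and consider the tuple of points through $t$ with colours in $\sigma$. This tuple is constant as $t$ moves in a component of $\pi^{-1}(G_\sigma)$, and $F$ permutes these components transitively. Its orbit therefore depends only on $\sigma$, and we obtain a map
\[
\iota:S\longrightarrow W(S).
\]

\begin{lemma}\label{lem:order}
There is an $F$-invariant total order on $U$ for which the colour is a monotone function.
\end{lemma}

\begin{proof}
It is enough to order the points of each colour $v$ invariantly. They form a coset space $F/H$, where $H\cong\pi_1(G_{\{v\}})$ is a free factor of $F$ because $G_{\{v\}}$ is a connected subgraph of $G$. Such a coset space has an invariant order by~\cite{ADS}. Explicitly, write $F=N\rtimes H$ and identify $F/H$ with $N$. Then $N$ acts by left multiplication and $H$ by conjugation, so the restriction to $N$ of a bi-invariant order on the free group $F$ will do.
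\end{proof}

Fix such an order and let $\Delta^U$ be the nerve of $U$. Then $\Delta^U/F$ is a simplicial subset of $W(S)$ containing the image of $\iota$.

\begin{prop}\label{prop:rips}
Every map from $S$ to a span complete simplicial set $X$ extends along $\iota$ to $\Delta^U/F$.
\end{prop}

\begin{proof}
We filter $\Delta^U$ in the manner of a Rips complex. Write $d$ for the distance between subsets of the geometric tree $\tG$, and let $K_m\subseteq\Delta^U$ consist of the simplices whose vertices have pairwise distance at most $m$. These are $F$-invariant and exhaust $\Delta^U$. We construct compatible invariant maps $K_m\to X$.

Finitely many pairwise intersecting subtrees of a tree have a common node. Hence taking colours defines an invariant map $K_0\to S$, and the induced map $K_0/F\to S$ is left inverse to $\iota$. Composing with the given map settles the case $m=0$.

Let $m\ge1$. Let $M$ be the set of midpoints of shortest paths between two points at distance exactly $m$, and for $c\in M$ put
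\[
N_c:=\{z\in U\mid d(z,c)\le m/2\}.
\]
This set is finite, and it spans a simplex $\Delta^{N_c}$ in $K_m$.

We claim that each simplex of $K_m$ outside $K_{m-1}$ lies in $\Delta^{N_c}$ for exactly one $c$. It has two vertices $x,y$ at distance $m$; let $c$ be their midpoint. Suppose that another vertex $z$ has $d(z,c)>m/2$. Since $x$ and $y$ lie in different components of $\tG\setminus\{c\}$, one of them is separated from $z$ by $c$, and its distance to $z$ exceeds $m$. This is impossible, so the simplex lies in $\Delta^{N_c}$. If also $x,y\in N_{c'}$, then the path from $x$ through $c'$ to $y$ has length at most $m$. It is therefore the shortest path, with midpoint $c'$, so that $c'=c$. The claim follows, and it shows that $K_m$ arises from $K_{m-1}$ by attaching each $\Delta^{N_c}$ along $\Delta^{N_c}\cap K_{m-1}$.

To describe this intersection, let $D$ be the set of $z\in N_c$ with $d(z,c)<m/2$. Partition the rest of $N_c$ into sets $E_1,\dots,E_k$ according to the component of $\tG\setminus\{c\}$ in which a point lies. Two elements of $N_c$ have distance $m$ if they belong to different $E_i$, and smaller distance otherwise. Thus $\Delta^{N_c}\cap K_{m-1}$ is the union of the simplices on the sets $D\cup E_i$, and these are the bags of a join tree. Moreover $D$ is nonempty: every node and every edge of $\tG$ is contained in some point, since adjacent nodes of $G$ are faces with a common vertex. So the intersection is a connected acyclic configuration on $N_c$. By~\cite[Theorem~5.9]{CFPS}, its map to $X$ extends to $\Delta^{N_c}$.

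Choose such an extension for one $c$ in each $F$-orbit of $M$. As $F$ acts freely on $M$ and preserves the order on $U$, the translates of these extensions define an invariant map $K_m\to X$.
\end{proof}

\begin{thm}\label{thm:universal}
The following are equivalent for configurations $S\subseteq T$ on $[n]$ with $S$ connected:
\begin{enumerate}
\item Every map from $S$ to a span complete simplicial set extends to $T$.
\item Every map from $S$ to an orbit simplicial set extends to $T$.
\item The map $\iota:S\to W(S)$ extends to $T$.
\end{enumerate}
\end{thm}

\begin{proof}
Only (c)$\Rightarrow$(a) needs an argument. An extension of $\iota$ sends a face $v_0<\dots<v_k$ of $T$ to the orbit of a tuple of points with colours $v_0,\dots,v_k$. Such a tuple is increasing in $U$. The extension therefore lands in $\Delta^U/F$, and we compose it with the map given by Proposition~\ref{prop:rips}.
\end{proof}

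\begin{remark}
Suppose that $X$ is symmetric, meaning that it extends to a presheaf on all nonempty finite sets. Then the map in Proposition~\ref{prop:rips} extends further to $W(S)$, by reordering tuples. Orbit simplicial sets are symmetric. Hence for symmetric span complete simplicial sets, the theorem holds with any simplicial set $T\supseteq S$, with no condition on its vertices.
\end{remark}

\subsection*{Decidability}

We use the theorem of Diekert, Guti\'errez and Hagenah~\cite[Theorem~1]{DGH}: one can decide in polynomial space whether a finite system of equations in a free group, together with constraints that certain unknowns lie in given rational subsets, has a solution. The free group is part of the input, and finitely generated subgroups are rational subsets.

\begin{thm}\label{thm:decide}
Let configurations $S\subseteq T$ on $[n]$ be given by their lists of faces.
\begin{enumerate}
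\item Whether $S\subseteq T$ is fillable can be decided in polynomial space.
\item If $S$ is a connected graph, then $S\subseteq T$ is fillable if and only if $\pi_1(S)\to\pi_1(T)$ has a left inverse. In particular, solvability of systems of equations in free groups reduces to fillability in polynomial time.
\end{enumerate}
\end{thm}

\begin{proof}
(a) We may assume $S$ connected. Fix a point $o_v$ of each colour, with stabilizer $H_v$. For $\sigma\in S$, choose $c_{\sigma,v}\in F$ such that $\iota(\sigma)$ is the orbit of $(c_{\sigma,v}o_v)_{v\in\sigma}$. If $F$ is presented using a spanning tree of $G$, then these elements and generators for the $H_v$ can be read off from paths in $G$ in polynomial time.

An extension of $\iota$ assigns to each face $\tau$ of $T$ the orbit of a tuple $(x_{\tau,v}o_v)_{v\in\tau}$, compatibly with inclusions of faces. It therefore exists if and only if the system
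\begin{align*}
x_{\sigma,v}&=c_{\sigma,v} &&(v\in\sigma\in S),\\
x_{\tau,v}^{-1}\,y_{\tau,\tau'}\,x_{\tau',v}&\in H_v &&(v\in\tau'\subseteq\tau\in T)
\end{align*}
has a solution in $F$. Now apply Theorem~\ref{thm:universal} and~\cite{DGH}.

(b) Here $G$ is the barycentric subdivision of $S$ and each $G_{\{v\}}$ is a tree. The points thus correspond to the vertices of the universal cover of $S$. Hence $W(S)$ is the nerve of the fundamental groupoid of $S$, and $\iota$ is the canonical map. An extension to $T$ is a retraction of fundamental groupoids, and this exists if and only if there is a retraction of fundamental groups.

Given a system of equations, form the group generated by its constants and unknowns, with the equations as relations. Let $T$ be a triangulation of the presentation complex. The circles belonging to the constants form a subgraph, which we enlarge by attaching trees to a connected graph $S$ containing all vertices. Left inverses of $\pi_1(S)\to\pi_1(T)$ are then the same as solutions.
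\end{proof}

\section{Free edges and collapses}
\label{sec:free}

We now turn to anodyne inclusions of general simplicial sets. An edge $e$ of $X$ \emph{occurs} in a simplex $x$ at the \emph{position} $ij$ if $x|_{ij}=e$. The simplices in which $e$ does not occur form a simplicial subset $X-e$.

\begin{defn}
An edge $e$ of $X$ is \emph{free} if there is a simplex $\sigma\in X_n$ such that $e$ occurs in $\sigma$ at exactly one position $ij$, and every simplex in which $e$ occurs equals $\sigma\theta$ for exactly one monotone map $\theta$.
\end{defn}

In this case the faces $\sigma|_W$ with $W\supseteq ij$ are distinct, and they are exactly the nondegenerate simplices in which $e$ occurs. So $\sigma$ is unique. We call it the \emph{cell} of $e$, and we call $\Sigma^n_{ij}\subseteq\Delta^n$ the \emph{type} of $e$. The case $n=1$ is allowed. The definition says precisely that $X$ is a pushout of $X-e$ along $\Sigma^n_{ij}\subseteq\Delta^n$, and every pushout along a basic span is of this form. In a simplicial complex, an edge is free if and only if it lies in a unique maximal face.

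Fix a simplicial set $A$. An \emph{extension} of $A$ is a simplicial set $X\supseteq A$ with the same vertices and with finitely many nondegenerate simplices outside $A$; their number is the \emph{size} of $X$. We write $X\searrow A$ if $A$ is obtained from $X$ by successively deleting free edges, of any type.

\subsection*{Greedy collapsing}

For $2$-collapses of a simplicial complex to the empty complex, the next result is~\cite[Theorem~1.3(i)]{tancer}. We follow Tancer's proof, with additions to handle repeated and degenerate faces.

\begin{prop}\label{prop:greedy}
If $X\searrow A$ and $g\notin A$ is free in $X$, then $X-g\searrow A$.
\end{prop}

\begin{proof}
We use induction on the size. Call an edge $f\notin A$ \emph{good} if it is free in $X$ and $X-f\searrow A$. Say that two distinct free edges \emph{commute} if each remains free after the other is deleted. If $f'\notin A$ commutes with a good edge $f$, then $X-f-f'\searrow A$ by induction, so $f'$ is good.

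Free edges with different cells commute, because no simplex contains both: otherwise each cell would be a face of the other. Free edges with the same cell $\sigma$ and positions $uv$ and $uw$ also commute. Indeed, after deleting the second, the first is free with cell the face of $\sigma$ omitting $w$.

Suppose that $g$ is not good, and let it have cell $\sigma\in X_n$ and position $ab$. Then every good edge has cell $\sigma$ and a position disjoint from $ab$. Let $f_1,f_2,\dots$ be the edges deleted in a collapse of $X$ to $A$. Since $f_1$ is good and $g$ is on the list, there is a first edge $f=f_k$ which is not good, and $k\ge2$. Put $X'=X-f_1-\dots-f_{k-1}$, and let $\tau$ be the cell of $f$ in $X'$. Every simplex of $X$ outside $X'$ is of the form $\sigma\theta$. If $f$ did not occur in $\sigma$, it would therefore be free in $X$ with cell $\tau\neq\sigma$. It would then commute with $f_1$ and be good. So $f$ occurs in $\sigma$, say at $pq$.

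The face $\sigma|_{abpq}$ lies in $X'$, because each $f_i$ with $i<k$ occurs in $\sigma$ only once, at a position disjoint from $ab$ and different from $pq$. It is thus a face of $\tau$. Hence $g$ occurs in $\tau$, and $\tau=\sigma|_Y$ for some $Y\supseteq ab$. As the faces of $\sigma$ containing $ab$ are distinct and nondegenerate, we conclude:
\begin{equation}\label{eq:inY}
\text{if }W\supseteq abpq\text{ and }\sigma|_W\in X',\text{ then }W\subseteq Y.
\end{equation}
In particular $pq\subseteq Y$. This applies to every occurrence of $f$ in $\sigma$, and $f$ occurs only once in $\tau$, so $f$ occurs only once in $\sigma$. Taking $W=abpqu$ in~\eqref{eq:inY} gives:
\begin{equation}\label{eq:outY}
\text{if }u\notin Y,\text{ then some }f_i\text{ with }i<k\text{ has position }pu\text{ or }qu.
\end{equation}

We claim that $f$ is free in $X$ with cell $\sigma$. Every simplex in which $f$ occurs is of the form $\sigma\theta$, whether or not it lies in $X'$. Suppose that $\sigma\theta=\sigma\theta'$ and that $f$ occurs in this simplex at $st$. Then $\theta$ and $\theta'$ agree on $st$, with image $pq$. Consider another index $r$. If $\theta(r)$ and $\theta'(r)$ both lie in $Y$, then they are equal, as we see by restricting to $rst$ and using that $f$ is free in $X'$. If, say, $\theta(r)\notin Y$, then by~\eqref{eq:outY} some $f_i$ occurs at $rs$ or $rt$. Since $f_i$ occurs only once in $\sigma$, we again get $\theta(r)=\theta'(r)$. This proves the claim.

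Finally $Y\ne[n]$, since $\sigma\notin X'$. By~\eqref{eq:outY}, the position of $f$ meets that of a good edge $f_i$. So $f$ is good, a contradiction.
\end{proof}

\subsection*{The types of the cells}

Next we give an invariant which controls the types of the deleted edges. An \emph{arrow} of $X$ is a $1$-simplex together with a sign. For a simplex $x$ and distinct indices $u,v$, let $x(u,v)$ be the arrow on $x|_{uv}$ which is positive if $u<v$ and negative otherwise. Depending on $\J$, we declare certain triples $(u,v,w)$ of distinct indices \emph{admissible} and certain arrows \emph{required}:
\begin{itemize}
\item for $\Jsp$, all triples and all arrows;
\item for $\Jin$, the increasing triples and the positive arrows;
\item for $\Jtwo$, the cyclic rotations of increasing triples, and all arrows.
\end{itemize}
A free edge with cell $\sigma$ and position $ij$ then has its type in $\J$ if and only if, for each required arrow $\sigma(p,q)$ with $pq=ij$, some triple $(p,k,q)$ is admissible.

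\begin{defn}
For an extension $X$ of $A$, let $\Der(X)$ be the smallest set of arrows which contains the arrows of $A$ and is closed under the rule
\[
x(u,v),\ x(v,w)\quad\Longrightarrow\quad x(u,w)
\]
for all simplices $x$ and admissible triples $(u,v,w)$. We call $X$ \emph{$\J$-generated} if $\Der(X)$ contains all required arrows.
\end{defn}

Maps under $A$ preserve $\Der$, so a retract under $A$ of a $\J$-generated extension is $\J$-generated.

\begin{lemma}\label{lem:types}
Let $e\notin A$ be free in an extension $X$. Then $X$ is $\J$-generated if and only if $X-e$ is $\J$-generated and the type of $e$ is in $\J$.
\end{lemma}

\begin{proof}
The ``if'' direction follows from the above description of the types. For the converse, let $e$ have cell $\sigma$ and position $ij$, and put $D=\Der(X-e)$. Let $D^+$ consist of $D$ together with those arrows $\sigma(p,q)$ with $pq=ij$ for which there is an admissible $(p,k,q)$ with $\sigma(p,k),\sigma(k,q)\in D$. It suffices to show that $D^+$ is closed under the rule in $X$, for then it contains all required arrows, and both assertions follow.

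We need only check $2$-simplices. For a degenerate one, the conclusion of the rule is one of the premises or an arrow of $A$. Those in $X-e$ cause no difficulty. This leaves admissible triples $(u,v,w)$ in $\sigma$ which include $i$ and $j$, with both premises in $D^+$. If $uw=ij$, then the conclusion is in $D^+$ by definition. If $uv=ij$, then $\sigma(v,w)\in D$, and there is an admissible $(u,k,v)$ with $\sigma(u,k),\sigma(k,v)\in D$. For $k=w$ there is nothing to prove. Otherwise $(k,v,w)$ and $(u,k,w)$ are admissible, for each of the three classes, and both triangles lie in $X-e$. They give first $\sigma(k,w)\in D$ and then $\sigma(u,w)\in D$. The case $vw=ij$ is symmetric.
\end{proof}

\section{Tame inclusions and retracts}
\label{sec:retracts}

A retraction of $X$ onto $K$ need not survive the deletion of an edge, which prevents a direct induction. We therefore introduce a weaker property which does survive.

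\subsection*{Acyclic diagrams}

We need simplices with unordered vertices. For a nonempty finite set $I$, let $X[I]$ be the set of pairs of a simplex $x\in X_n$ and an arbitrary function $\phi:I\to[n]$, modulo the identifications $(x\theta,\phi)\sim(x,\theta\phi)$. We write $[x,\phi]$ for a class, and take $X[\emptyset]$ to be a singleton. Classes can be restricted to subsets of $I$.

Each class has a unique representative with $x$ nondegenerate and $\phi$ surjective. It is found by restricting $x$ to the image of $\phi$ and then applying the Eilenberg--Zilber lemma, a procedure which gives the same result on both sides of each identification. Consequently $K[I]\subseteq X[I]$ for $K\subseteq X$, and we say that an element \emph{lies in $K$} if it belongs to $K[I]$.

Given $\xi\in X[I]$, a two-element subset of $I$ is \emph{over} an edge $e$ if the restriction of $\xi$ to it is $[e,\phi]$ for a bijection $\phi$. So $\xi$ lies in $X-e$ if and only if no pair is over $e$. If $e$ is free with cell $\sigma$ and position $ab$, then the unique representatives give the following rigidity property.
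\begin{enumerate}
\item[(R)] If some pair in $I$ is over $e$, then $\xi=[\sigma,\phi]$ for a unique $\phi$. The pairs over $e$ are those which $\phi$ maps onto $ab$.
\end{enumerate}

A \emph{diagram} in $X$ is a finite simplicial complex $P$ in which each face $I$ \emph{carries} an element of $X[I]$, compatibly with restriction. It is \emph{acyclic} if $P$ is. To give an acyclic diagram, it is enough to give elements on the bags of a join tree which agree on the separators.

\begin{lemma}\label{lem:merge}
Let $e$ be free in $X$. Every acyclic diagram in $X$ extends to an acyclic diagram on the same vertices which has a join tree with no pair over $e$ in any separator.
\end{lemma}

\begin{proof}
Suppose that the separator of adjacent bags $Q,Q'$ contains a pair over $e$. By (R), these bags carry $[\sigma,\phi]$ and $[\sigma,\phi']$, where $\phi$ and $\phi'$ agree on $Q\cap Q'$. Replace them by the single bag $Q\cup Q'$ carrying $[\sigma,\phi\cup\phi']$. The other separators do not change, and we repeat as long as necessary.
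\end{proof}

In the resulting join tree, each pair over $e$ lies in exactly one bag.

\begin{defn}
Let $K\subseteq X$ contain all vertices. A \emph{projection} to $K$ of an acyclic diagram $P$ in $X$ is an acyclic diagram $P'$ in $K$ on the same vertices, such that every face of $P$ carrying an element of $K$ is a face of $P'$ and carries the same element there. The inclusion $K\subseteq X$ is \emph{tame} if every acyclic diagram in $X$ has a projection to $K$.
\end{defn}

\begin{lemma}\label{lem:tame}
Consider inclusions $K\subseteq K'\subseteq X$ of simplicial sets with the same vertices.
\begin{enumerate}
\item If $K$ is a retract of $X$, then it is tame in $X$.
\item If $K$ is tame in $K'$ and $K'$ is tame in $X$, then $K$ is tame in $X$.
\item If $K$ is tame in $X$, then it is tame in $K'$.
\item If $e$ is free in $X$, then $X-e$ is tame in $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
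For (a), apply the retraction to the diagram. Parts (b) and (c) are immediate. For (d), first apply Lemma~\ref{lem:merge}. A bag $Q$ containing a pair over $e$ carries some $[\sigma,\phi]$. Replace it by the two adjacent bags $Q\setminus\phi^{-1}(a)$ and $Q\setminus\phi^{-1}(b)$, where $ab$ is the position of $e$. Every subset of $Q$ with no pair over $e$ lies in one of the two. This applies in particular to the separators, so we can reattach the neighbouring bags. Doing this for all such $Q$ gives a projection.
\end{proof}

\subsection*{Completing the star of an edge}

Let $K$ be tame in $X$, and let $e$ be an edge of $K$ which is free in $X$, with cell $\sigma$ and position $ab$. It need not be free in $K$. Let $\rho$ be the face of $\sigma$ spanned by $a$, $b$ and all $z$ with $\sigma|_{abz}\in K$. Let $K^+\subseteq X$ be the simplicial subset generated by $K$ and $\rho$.

\begin{lemma}\label{lem:complete}
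In this situation:
\begin{enumerate}
\item $e$ is free in $K^+$, with cell $\rho$.
\item $K^+$ is tame in $X$.
\item If $K^+\ne K$, then $K^+$ has a free edge which is not in $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $e$ occurs in $\sigma\theta\in K$, then $\sigma|_{abz}\in K$ for every $z$ in the image of $\theta$. So every simplex of $K^+$ in which $e$ occurs factors through $\rho$, and uniqueness is inherited from $X$.

From now on we index the vertices of $\rho$ by $[n]$, and write $ab$ for the position of $e$ in $\rho$. Suppose that a face $I$ of an acyclic diagram carries $[\rho,\psi]$. To \emph{mark} $(I,\psi)$ is to attach a new bag $I\sqcup\{\alpha,\beta\}$, with two fresh vertices, carrying $[\rho,\hat\psi]$. Here $\hat\psi$ extends $\psi$ by $\alpha\mapsto a$ and $\beta\mapsto b$. The diagram remains acyclic. By the choice of $\rho$, the triangles $\alpha\beta u$ with $u\in I$ carry elements of $K$, so they survive in any projection to $K$. Applying (R) in $K^+$ gives:
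\begin{enumerate}
\item[(M)] In any diagram in $K^+$ which retains these triangles and the elements they carry, a face $J\supseteq\alpha\beta$ carries $[\rho,\phi]$ for a unique $\phi$, and $\phi$ agrees with $\psi$ on $J\cap I$.
\end{enumerate}

(b) Let $P$ be an acyclic diagram in $X$. Every face $I$ which carries an element of $K^+$ not lying in $K$ carries some $[\rho,\psi_I]$. Mark all these $(I,\psi_I)$, using vertices $\alpha_I,\beta_I$. Project the resulting diagram to $K$, and then apply Lemma~\ref{lem:merge} inside $K^+$. The faces of $P$ carrying elements of $K$ are retained throughout. For a marked face $I$, the pair $\alpha_I\beta_I$ is over $e$ and so lies in exactly one bag. This bag contains all triangles $\alpha_I\beta_Iu$, and hence all of $I$. By (M), the face $I$ carries $[\rho,\psi_I]$ once more. Discarding the fresh vertices leaves a projection of $P$ to $K^+$.

(c) Let $\psi,\psi':I\to[n]$ be such that $\xi=[\rho,\psi]=[\rho,\psi']$ does not lie in $K$. We claim that $\psi=\psi'$, and that the restriction of $\xi$ to some pair does not lie in $K$.

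Start from the diagram with the single bag $I$ carrying $\xi$. Mark $(I,\psi)$ using $\alpha,\beta$ and mark $(I,\psi')$ using $\alpha',\beta'$. Let $P'$ be a projection to $K$. If $I$ were a clique of $P'$, then $I\cup\alpha\beta$ would be a clique and therefore a face, and (M) would show that $\xi$ lies in $K$. So there are $x,y\in I$ which are nonadjacent in $P'$. The restriction of $\xi$ to $xy$ then does not lie in $K$, since otherwise it would have been retained.

The vertices $\alpha,\beta,\alpha',\beta'$ are common neighbours of $x$ and $y$, so they are pairwise adjacent by chordality. Hence $\{\alpha,\beta,\alpha',\beta',u\}$ is a face of $P'$ for every $u\in I$. It carries $[\rho,\phi]$ for a unique $\phi$, and (M) for the two markings gives $\psi(u)=\phi(u)=\psi'(u)$. This proves the claim.

If $K^+\ne K$, then $\rho\notin K$, and the claim for $\psi=\psi'=\mathrm{id}$ gives an edge $g=\rho|_{xy}$ outside $K$. Every simplex of $K^+$ in which $g$ occurs lies outside $K$, and so has the form $\rho\theta$. By the claim, $\theta$ is unique. Applied to $g$ itself, this says that $g$ occurs only once in $\rho$. Thus $g$ is free in $K^+$.
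\end{proof}

\begin{prop}\label{prop:tame}
If $A\subseteq K\subseteq X$, with $X\searrow A$ and $K$ tame in $X$, then $K\searrow A$.
\end{prop}

\begin{proof}
We use induction on the size of $X$, the case $X=A$ being trivial. Let $e$ be the first edge of a collapse, so that $X-e\searrow A$. If $e\notin K$, then $K$ is tame in $X-e$ and we are done by induction.

If $e\in K$, form $K^+$. By Lemmas~\ref{lem:tame} and~\ref{lem:complete}, the simplicial set $K^+-e$ is tame in $X$, and hence in $X-e$. Induction gives $K^+-e\searrow A$, and therefore $K^+\searrow A$. If $K^+=K$, this finishes the proof. Otherwise $K^+$ has a free edge $g\notin K$, and $K^+-g\searrow A$ by Proposition~\ref{prop:greedy}. Now $K$ is tame in $K^+-g$, which has smaller size than $X$, so induction applies again.
\end{proof}

\subsection*{Anodyne inclusions}

\begin{thm}\label{thm:anodyne}
Let $\J$ be $\Jsp$, $\Jin$ or $\Jtwo$, and let $A\subseteq B$ be simplicial sets such that $B$ has finitely many nondegenerate simplices outside $A$. The following are equivalent:
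\begin{enumerate}
\item The inclusion is $\J$-anodyne.
\item The inclusion is a finite composite of pushouts of members of $\J$.
\item If free edges outside $A$ are deleted from $B$ one at a time, in any order, until none is left, then the result is $A$ and every deleted edge has its type in $\J$.
\end{enumerate}
\end{thm}

\begin{proof}
The implications (c)$\Rightarrow$(b)$\Rightarrow$(a) are clear. Assume (a). By the small object argument, $B$ is a retract under $A$ of a simplicial set $C$ obtained from $A$ by attaching members of $\J$. The finitely many nondegenerate simplices of $B$ outside $A$ involve only finitely many of these cells, so we may assume that $C$ has finitely many cells. Then $C$ and $B$ are extensions of $A$, and $C\searrow A$.

Since $B$ is tame in $C$, Proposition~\ref{prop:tame} gives $B\searrow A$. By Proposition~\ref{prop:greedy}, every sequence of deletions as in (c) ends at $A$. By Lemma~\ref{lem:types}, $C$ is $\J$-generated, and hence so is its retract $B$. Repeated use of the same lemma shows that all deleted edges have their type in $\J$.
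\end{proof}

For simplicial complexes given by their lists of faces, one run of the procedure in (c) thus decides in polynomial time whether an inclusion is anodyne.

\section{Consequences and examples}
\label{sec:examples}

\subsection*{Nerves of posets}

\begin{cor}\label{cor:poset}
Let $T$ be the nerve of a partial order on $[n]$ contained in the usual order, let $S\subseteq T$ be a configuration on $[n]$, and let $\J$ be $\Jin$ or $\Jtwo$. Then $S\subseteq T$ is $\J$-fillable if and only if it satisfies the conditions of Theorem~\ref{thm:anodyne}.
\end{cor}

\begin{proof}
Factor the inclusion as a $\J$-anodyne map $S\to C$ followed by a map $p:C\to T$ with the right lifting property against $\J$. The nerve $T$ is $\J$-complete, and hence so is $C$. If the inclusion is fillable, then $S\to C$ extends to a map $s:T\to C$. The composite $ps$ fixes all vertices and is therefore the identity. So $S\subseteq T$ is a retract of $S\to C$, and it is anodyne. The converse is clear.
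\end{proof}

\subsection*{Configurations in a simplex}

\begin{thm}\label{thm:simplex}
The following are equivalent for a configuration $S$ on $[n]$:
\begin{enumerate}
\item $S\subseteq\Delta^n$ is $\J$-fillable.
\item $S\subseteq\Delta^n$ is $\J$-anodyne.
\item $S$ is acyclic, and in addition it is connected if $\J=\Jsp$, contains the spine if $\J=\Jin$, and contains the spine and the face $\{0,n\}$ if $\J=\Jtwo$.
\end{enumerate}
\end{thm}

For $\Jsp$ and $\Jin$, the implication (c)$\Rightarrow$(a) is the result of~\cite{CFPS}. The edge-by-edge construction below is known for chordal graphs; see~\cite{CGS}.

\begin{proof}
(c)$\Rightarrow$(b): If $S\neq\Delta^n$, take a join tree in which adjacent bags are incomparable, and pick two adjacent bags $Q,Q'$. Put $Z=Q\cap Q'$, and choose $x\in Q\setminus Z$ and $y\in Q'\setminus Z$. Every path from $x$ to $y$ in $S$ meets $Z$. Inserting the bag $Z\cup xy$ between $Q$ and $Q'$ gives an acyclic configuration $S'$ in which $xy$ is a free edge, with $S'-xy=S$. If $S$ is connected, then $Z$ is nonempty. If $S$ contains the spine, then $Z$ has an element between $x$ and $y$. If $S$ also contains $\{0,n\}$, then going around the polygon in the other direction shows that $Z$ has an element outside that interval. In each case the type of $xy$ is in $\J$, and we conclude by induction on the number of missing edges.

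(b)$\Rightarrow$(a) is clear.

(a)$\Rightarrow$(c): Span complete simplicial sets are $\J$-complete. So $S$ is connected, and $\iota:S\to W(S)$ extends to $\Delta^n$. The extension is represented by points $u_0,\dots,u_n$, with $u_v$ of colour $v$. For $\sigma\in S$, the subtrees $u_v$ with $v\in\sigma$ have a common node, by the definition of $\iota$. Conversely, if the $u_v$ with $v\in I$ share a node $t$, then $I\subseteq\pi(t)$ is a face of $S$. Hence the bags $\{v\mid t\in u_v\}$, with $t$ ranging over a large enough finite subtree of $\tG$, form a join tree for $S$.

For $\Jin$ and $\Jtwo$, Corollary~\ref{cor:poset} shows that $\Delta^n$ is built from $S$ by attaching members of $\J$. The cells are faces of $\Delta^n$. So each new edge has a vertex between its endpoints, and for $\Jtwo$ also a vertex outside them. The spine, and for $\Jtwo$ also the face $\{0,n\}$, must therefore be present in $S$.
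\end{proof}

\begin{ex}[Higher Segal conditions]\label{ex:segal}
Let $d\ge3$. One triangulation of the $d$-dimensional cyclic polytope on the vertices $0,\dots,d+1$ consists of those facets of $\Delta^{d+1}$ which omit an even vertex. There are at least three even vertices, and they form a clique of this triangulation which is not a face. By Theorem~\ref{thm:simplex}, some span complete simplicial set has no filler for it. So span completeness, and with it inner span completeness, does not imply the weak $d$-Segal condition of having fillers for all such triangulations. In particular, the assertion in~\cite[Example~5.17]{CFPS} that these triangulations are always directed acyclic holds only for $d\le2$.

For $d=3$ the facets are $1234$, $0134$ and $0123$. They generate a strongly bicartesian cube in $\Delta$~\cite[Section~1]{walde}, and having fillers for their union means that this cube is sent to a weak limit. Thus inner span completeness does not imply the weak version of Walde's excision condition for $3$-cubes either. A concrete witness is the simplicial set of tables from~\cite[Example~6.8]{CFPS}, with entries in $\{0,1\}$. On each of the three facets, take the two rows whose odd columns are $0$ and whose two even columns differ. These tables are compatible, but no row has three pairwise different entries.
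\end{ex}

\subsection*{Beyond the simplex}

For general targets, the three conditions of Theorem~\ref{thm:simplex} no longer have a common extension.

\begin{ex}
Let $T$ be a triangulation of the dunce hat and $S$ a spanning tree. The inclusion is $\Jsp$-fillable by Theorem~\ref{thm:decide}. It is not $\Jsp$-anodyne, by Theorem~\ref{thm:anodyne}, since $T$ has no free edge.
\end{ex}

The natural directed analogue of an orbit simplicial set is the quotient $N(Y)/\Gamma$ of the nerve of a poset by a group of automorphisms. These quotients are inner span complete, but they do not detect fillability.

\begin{ex}\label{ex:sun}
Take nine vertices $x<x'<a<z<z'<b<c<y<y'$, and let $S$ have the facets
\[
abc,\quad xac,\quad x'ac,\quad azb,\quad az'b,\quad bcy,\quad bcy'.
\]
Let $T$ be the nerve of the partial order generated by the edges of $S$. The only incomparable pairs are $xx'$, $zz'$ and $yy'$.

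The complex $S$ is acyclic, consisting of a triangle with six others attached along its edges. A map $S\to N(Y)/\Gamma$ therefore lifts to $N(Y)$, one triangle at a time, and the lift extends to $T$ by transitivity. The inclusion is also $\Jsp$-fillable, since $S$ is connected and acyclic.

On the other hand, every edge of $T$ misses one of the three incomparable pairs, and so lies in at least two maximal faces. Thus $T$ has no free edge, and $S\subseteq T$ is not $\Jin$-fillable by Corollary~\ref{cor:poset}.
\end{ex}

It remains open whether $\Jin$-fillability is decidable for arbitrary configurations $S\subseteq T$.

\end{document}
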